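\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand\Diff{\operatorname{Diff}}
\newcommand\cov{\operatorname{cov}}
\newcommand\htop{h_{\mathrm{top}}}
\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb R}
\newcommand\Fs{\mathcal F^s}
\newcommand\Fc{\mathcal F^c}
\newcommand\Fu{\mathcal F^u}
\newcommand\Fcs{\mathcal F^{cs}}
\newcommand\Fcu{\mathcal F^{cu}}

\begin{document}

\title[A counting proof of the dichotomy]{A counting proof of the dichotomy for measures of maximal entropy near time-one maps of Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzi, Fisher and Tahzibi found open sets of diffeomorphisms, accumulating on the time-one map of any transitive Anosov flow, in which one hyperbolic measure of maximal entropy forces the number of ergodic ones to be exactly two. These two measures are Bernoulli and their center exponents have opposite signs.

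We give a short proof of this theorem by counting the unit discs needed to cover the iterates of an unstable disc. It uses no leafwise measures, no absolute continuity, no Ledrappier--Young theory and no blenders. Except for the Bernoulli property, it applies to $C^1$ diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical approaches to the measure of maximal entropy of a hyperbolic system. Margulis \cite{Margulis} builds it from measures on the invariant leaves. Bowen \cite{Bowen} counts orbit segments, and proves uniqueness from the fact that their number is $e^{nh}$ up to a bounded factor.

Buzzi, Fisher and Tahzibi \cite{BFT} carried the first approach over to perturbations of time-one maps of Anosov flows, and obtained the following theorem for $C^2$ diffeomorphisms. We prove it by the second approach.

\begin{theorem}\label{thm-main}
Let $\varphi^t$ be a transitive Anosov flow on a closed manifold $M$. Then $\varphi^1$ lies in the closure of an open set $\mathcal U\subset\Diff^1(M)$ in which every $f$ has one of the following two properties:
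\begin{enumerate}
\item the center Lyapunov exponent vanishes for every measure of maximal entropy;
\item $f$ has exactly two ergodic measures of maximal entropy, and their center exponents are nonzero and of opposite signs.
\end{enumerate}
In the second case both measures are Bernoulli if $f$ is $C^{1+\alpha}$ for some $\alpha>0$, in particular if $f$ is $C^2$.
\end{theorem}

From now on, MME stands for \emph{ergodic} measure of maximal entropy.

\subsection*{Related results}
A dichotomy of this kind was first proved for compact center leaves in \cite{RHRHTU}. The proof in \cite{BFT} constructs Margulis measures on center-unstable leaves by a fixed point theorem, and derives measures on most unstable leaves. It identifies the latter with the conditionals of MMEs using \cite{LY}, and concludes with a Hopf argument. The open set $\mathcal U$ comes from the blenders of \cite{BD} and from \cite{BDU}.

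Building on \cite{BFT} and on an invariance principle, Crovisier and Poletti \cite{CP} showed that $\mathcal U$ can be chosen so that $C^2$ maps always fall in case~(2). Symbolic dynamics \cite{BCS} gives another route to uniqueness among hyperbolic MMEs of a given sign. As observed in \cite{BFT}, that route does not address their coexistence with nonhyperbolic ones.

\subsection*{Strategy of proof}
Like \cite{BFT}, we prove the dichotomy for all \emph{flow-type} diffeomorphisms with minimal strong foliations (Theorem~\ref{thm-dichotomy}). The main point is that an MME $\mu$ with negative center exponent excludes any other MME $\nu$ with nonpositive center exponent. Write $h$ for the topological entropy, and measure a piece of unstable leaf by the number of unit discs needed to cover it. There are three steps.

First, the $n$th iterate of a unit disc has size at most $Ce^{nh}$. Indeed, minimality lets us copy the fastest growing disc into every large disc, so the growth is supermultiplicative.

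Second, the points that are typical for $\mu$, or for $\nu$, account for a definite fraction of this size. Otherwise the entropy of the measure would be less than $h$.

Third, typical orbits of $\mu$ attract their center-stable neighbors, so they can be copied without changing their statistics. For any $k<n$ we thus find, in a fixed disc, a set of orbits that follow $\nu$ until time $k$ and $\mu$ afterwards, with size at least $ce^{nh}$ at time $n$. If $\mu\neq\nu$, Birkhoff sums distinguish well-separated switching times $k$. Using $J$ switching times gives $cJ\le C$ for every $J$, which is absurd.

A twin measure then provides the MME of opposite sign. Finally, we obtain robust minimality from the explicit perturbation $x\mapsto\varphi^{1+\eps g(x)}(x)$.

\subsection*{The use of counting}
The first two steps adapt Bowen's estimates \cite{Bowen} to unstable discs. Growth along unstable leaves is related to entropy in \cite{Saghin,HHW}. Uniform bounds of order $e^{nh}$ appear in \cite{BSYY} under the name of homogeneous exponential growth. There they are verified, among other cases, near time-one maps of geodesic flows of negatively curved surfaces, and they serve to construct leafwise measures. The third step imitates the factor $n$ in the powers of a reducible nonnegative matrix with two linked blocks of maximal spectral radius. We have not seen it used for the present problem.

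The twin measure is that of \cite{RHRHTU,BFT}, with a shorter proof of isomorphism. The passage to iterates for the Bernoulli property is taken from \cite{BFT}. The mechanism behind robust minimality is the property SH of Pujals and Sambarino \cite{PS}, which we verify directly. The almost minimality inherited from the flow is also used, together with blenders, in \cite[\S5.6]{BGHP}.

\subsection*{Comments}
No result of \cite{BFT} is used. Beyond the basic theory of invariant foliations, we rely on four general theorems, stated in Section~\ref{s-background}. Smoothness beyond $C^1$ enters only through one of them, Theorem~\ref{thm-bernoulli}.

The longer argument of \cite{BFT} also describes the conditional measures of the MMEs, which is needed in \cite{CP}. We do not recover that description.

\subsection*{Questions}
Our proof leaves the following open.

\begin{question}
In case (2) of Theorem~\ref{thm-main}, are the two measures Bernoulli when $f$ is only $C^1$?
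\end{question}

\section{Background}\label{s-background}

Throughout, $M$ is a closed connected manifold, and $S_k\theta=\sum_{0\le j<k}\theta\circ f^j$ denotes a Birkhoff sum. Balls are closed.

\subsection{Partial hyperbolicity}\label{ss-ph}
Let $f\in\Diff^1(M)$ be partially hyperbolic with one-dimensional center. This means that there is a dominated invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nontrivial bundles, with $\dim E^c=1$, such that in a suitable metric
$$\|Df|E^s\|\le\kappa,\qquad \|Df^{-1}|E^u\|\le\kappa,\qquad\kappa<1.$$
The bundles $E^s$ and $E^u$ integrate to the strong foliations $\Fs$ and $\Fu$. We write $d^u$ and $B^u(x,r)$ for the distance and the balls inside unstable leaves. A foliation is \emph{minimal} if all its leaves are dense.

We assume that $f$ is \emph{dynamically coherent}: there are invariant foliations $\Fcs$ and $\Fcu$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. They intersect in the center foliation $\Fc$, and each leaf of $\Fcs$ is subfoliated by $\Fc$ and $\Fs$. A \emph{center arc} is a monotone path $I$ in a center leaf, and $|I|$ is its length. It may wrap around a compact leaf.

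We call $x'$ a \emph{$\rho$-neighbor} of $x$ if it is reached from $x$ by a center arc followed by a stable arc, each of length at most $\rho$. For nearby points $x,y$, let $[x,y]$ be the intersection of the local center-stable leaf of $x$ with the local unstable leaf of $y$. It is continuous in $(x,y)$. By transversality there is $C_0\ge1$ such that
\begin{equation}\label{eq-product}
[x,y]\text{ is a $C_0d(x,y)$-neighbor of $x$, and }[x,y]\in B^u\bigl(y,C_0d(x,y)\bigr).
\end{equation}

Multiplying the metric by a large constant changes neither $\kappa$ nor $C_0$. So, until Section~\ref{s-perturb}, we assume that distances up to $10$ are local. That is, every ball of radius $10$ lies in a chart where $\Fcs$ and $\Fu$ are the coordinate foliations, \eqref{eq-product} holds when $d(x,y)\le10$, and $d^u\le 2d$ when $d^u\le10$.

Compactness of $M$ and continuity of the foliations give three standard facts.
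\begin{enumerate}[(F1)]
\item The number of unstable balls of radius $r$ needed to cover an unstable ball of radius $R$ is bounded in terms of $r$ and $R$.
\item If $\Fu$ is minimal and $\rho>0$, then all unstable balls of some radius $R$ are $\rho$-dense in $M$.
\item For every $L$ there is $\delta\in(0,1]$ such that the $\Fcs$-holonomy between unstable leaves, along any center-stable path of length at most $L$ from $x$ to $x'$, is defined on $B^u(x,\delta)$ and maps it into $B^u(x',1)$.
\end{enumerate}
For (F3), cut the path into at most $L+1$ pieces of length at most $1$. The holonomy along a piece ending at $y$ is $z\mapsto[z,y]$, and the bracket is uniformly continuous.

\subsection{Center Lyapunov exponents}
Let $\psi=\psi_f=\log\|Df|E^c\|$. The center exponent of an ergodic measure $\mu$ is $\lambda^c(\mu)=\int\psi\,d\mu$. The measure is hyperbolic if $\lambda^c(\mu)\ne0$. For $\eta>0$, choose $r(\eta)\in(0,1]$ so that $\psi$ varies by at most $\eta$ on center arcs of length at most $r(\eta)$.

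\begin{lemma}\label{lem-shadow}
Suppose that $\rho\, e^{S_k\psi(x)+\eta k}\le r(\eta)$ for $0\le k\le n$. If $I$ is a center arc of length at most $\rho$ containing $x$, and $x'$ is a $\rho$-neighbor of $x$, then for $0\le k\le n$,
$$|f^kI|\le\rho\, e^{S_k\psi(x)+\eta k}\quad\text{and}\quad d(f^kx,f^kx')\le\rho\, e^{S_k\psi(x)+\eta k}+\rho\kappa^k.$$
\end{lemma}

\begin{proof}
If $|f^kI|\le r(\eta)$, then $|f^{k+1}I|\le e^{\psi(f^kx)+\eta}|f^kI|$. The first inequality follows by induction. For the second, add the length of the iterated stable arc.
\end{proof}

\subsection{Entropy}
An $(n,\eps)$-Bowen ball is a set $\{y: d(f^kx,f^ky)\le\eps\text{ for }0\le k<n\}$. Let $r_n(G,\eps)$ be the least number of them needed to cover $G\subset M$. We use one half of Katok's entropy formula.

\begin{theorem}[{\cite[Theorem 1.1]{Katok}}]\label{thm-katok}
If $\nu$ is ergodic and $\nu(G)>0$, then
$$h(f,\nu)\le\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log r_n(G,\eps).$$
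\end{theorem}

As in \cite{BFT}, the Bernoulli property will rest on the following general result.

\begin{theorem}[\cite{BenOvadia,Sarig}; see {\cite[Section 3]{BCS}}]\label{thm-bernoulli}
A hyperbolic MME of a $C^{1+\alpha}$ diffeomorphism of a closed manifold is isomorphic to the product of a Bernoulli shift and a cyclic permutation of a finite set.
\end{theorem}

\subsection{Anosov flows}
Two classical results are needed in Section~\ref{s-perturb}. The term flow-type is recalled in Definition~\ref{def-flowtype} below.

\begin{theorem}[{\cite[\S7]{HPS}}; see {\cite[Theorems A, B and \S3.1]{Martinchich}}]\label{thm-hps}
Every diffeomorphism that is sufficiently $C^1$-close to the time-one map of an Anosov flow is flow-type.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Plante}}]\label{thm-plante}
A transitive Anosov flow either has both strong foliations minimal, or is the suspension of an Anosov diffeomorphism with constant return time.
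\end{theorem}

\subsection{Covering numbers}
A \emph{disc} is an unstable ball of radius $1$. For a bounded subset $X$ of an unstable leaf, $\cov(X)$ is the least number of discs that cover $X$. For $A\subset M$ and $n\ge0$, set
$$N_n(A)=\max_{D\text{ a disc}}\cov\bigl(f^n(D\cap A)\bigr),\qquad N_n=N_n(M).$$
These numbers are finite by (F1). Covering $X$ by discs gives
\begin{equation}\label{eq-sub}
\cov\bigl(f^n(X\cap A)\bigr)\le\cov(X)\,N_n(A).
\end{equation}
Note also that $\cov$ is additive over subsets of a leaf whose points are at mutual $d^u$-distance greater than $2$, since no disc meets two of these subsets.

\section{Main Results}

We work in the class introduced in \cite{BFT}, omitting their requirement of a compact center leaf.

\begin{definition}\label{def-flowtype}
A diffeomorphism $f\in\Diff^1(M)$ is \textbf{flow-type} if it is partially hyperbolic with one-dimensional center, it is dynamically coherent, $\Fc$ is oriented, and
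$$f(x)=\Phi^{\tau(x)}(x)\quad\text{for all }x\in M,$$
where $\Phi$ is the unit speed flow along $\Fc$ and $\tau:M\to(0,\infty)$ is continuous.
\end{definition}

If $f$ is flow-type, then so are its positive iterates, and so is $f^{-1}$ after reversing the orientation. Our counting estimates are as follows. They are proved in Section~\ref{s-count}.

\begin{theorem}\label{thm-count}
Let $f$ be flow-type with $\Fu$ minimal, and let $h=\htop(f)$. There is $C_1\ge1$ such that, for all $n\geq1$:
\begin{enumerate}
\item $N_n\le C_1e^{nh}$;
\item $N_n(A)\ge e^{nh}/(4C_1)$ whenever $A$ is open and $\nu(A)>1/2$ for some MME $\nu$ with $\lambda^c(\nu)\le0$.
\end{enumerate}
\end{theorem}

It is essential that $C_1$ does not depend on $A$. In Section~\ref{s-dichotomy} we deduce a uniqueness statement and complement it by the construction of a twin measure.

\begin{proposition}\label{prop-unique}
Let $f$ be flow-type with $\Fu$ minimal. If $\mu$ and $\nu$ are MMEs with $\lambda^c(\mu)<0$ and $\lambda^c(\nu)\le0$, then $\mu=\nu$.
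\end{proposition}

\begin{proposition}\label{prop-twin}
Let $f$ be flow-type. Every ergodic measure $\mu$ with $\lambda^c(\mu)<0$ is isomorphic to an ergodic measure $\nu$ with $\lambda^c(\nu)\ge0$.
\end{proposition}

Together they give the general form of the dichotomy.

\begin{theorem}\label{thm-dichotomy}
Let $f\in\Diff^1(M)$ be flow-type with $\Fs$ and $\Fu$ minimal. Either every measure of maximal entropy has zero center exponent, or there are exactly two MMEs $\mu^-$ and $\mu^+$, and $\lambda^c(\mu^-)<0<\lambda^c(\mu^+)$. If $f$ is $C^{1+\alpha}$, then $\mu^-$ and $\mu^+$ are Bernoulli.
\end{theorem}

Theorem~\ref{thm-main} follows from this and from the next statement, which is proved in Section~\ref{s-perturb}.

\begin{theorem}\label{thm-open}
Let $\mathcal U$ be the $C^1$ interior of the set of flow-type diffeomorphisms with $\Fs$ and $\Fu$ minimal. The closure of $\mathcal U$ contains the time-one map of every transitive Anosov flow on $M$.
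\end{theorem}

\section{Counting unstable discs}\label{s-count}

In this section $f$ is flow-type, $\Fu$ is minimal and $h=\htop(f)$.

\subsection{Gluing orbit segments}
The flow-type hypothesis is used only through the following observation, which does not need minimality. Let $I_x$ be the center arc $\Phi^{[0,\tau(x)]}(x)$.

\begin{lemma}\label{lem-center}
The map $f$ preserves the orientation of $\Fc$, and $f(I_x)=I_{f(x)}$. In particular $|f^nI_x|\ge\min\tau$ for all $n\ge0$, and the forward iterates of center arcs of length at most $1$ have uniformly bounded length.
\end{lemma}

\begin{proof}
Through the covering $s\mapsto\Phi^s(x)$, the restriction of $f$ to $\Fc(x)$ lifts to $s\mapsto s+\tau(\Phi^sx)$. This is a homeomorphism of $\RR$ at bounded distance from the identity, so it is increasing. It maps $[0,\tau(x)]$ onto $[\tau(x),\tau(x)+\tau(fx)]$. For the last assertion, cut the arc into boundedly many pieces, each contained in some $I_x$.
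\end{proof}

The next lemma attaches orbit segments starting near $A$ to the points of an arbitrary unstable set $X$.

\begin{lemma}\label{lem-glue}
For every $\rho\in(0,1]$ there are $R\ge2$ and $b>0$ with the following property. Given a bounded subset $X$ of an unstable leaf, a set $A\subset M$ and $m\ge0$, there is a subset $Y$ of the same leaf such that:
\begin{enumerate}[(a)]
\item each point of $Y$ is within $d^u$-distance $R$ of a point of $X$, and is a $\rho$-neighbor of a point of $A$;
\item $\cov(f^mY)\ge b\,\cov(X)\,N_m(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a disc $D=B^u(p,1)$ with $\cov(f^m(D\cap A))=N_m(A)$. We first copy $D$ near an arbitrary point $z\in M$.

For $y$ close to $p$, define $H:D\to\Fu(y)$ by $Hx=[x,y]$. Since $[x,p]=x$ on $D$, there is $\rho'\in(0,1]$, depending only on $\rho$, such that $d(y,p)\le\rho'$ implies $d(x,Hx)\le\rho/C_0$. By \eqref{eq-product}, $Hx=[x,Hx]$ is then a $\rho$-neighbor of $x$, and $H(D)\subset B^u(y,2C_0)$. By (F2), every unstable leaf has such a point $y$ within bounded distance of any given point $z$. Hence there is $R\ge2$, depending only on $\rho$, such that for every $z$ we can arrange
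$$Y_z:=H(D\cap A)\subset B^u(z,R).$$

Next we show that this copy grows as fast as the original. Let $x\in D$, and let $\gamma$ be the path from $Hx$ back to $x$ along the stable and center arcs. The holonomy along $\gamma$ is $[\,\cdot\,,x]$. It is defined on $B^u(Hx,1)$ and inverts $H$. By Lemma~\ref{lem-center}, the length of $f^m\gamma$ is bounded by a constant $L$ depending only on $f$. Let $\delta$ be given by (F3). Since $f$ preserves both foliations and $f^{-m}$ contracts $d^u$, the holonomy along $f^m\gamma$ equals $f^m\circ[\,\cdot\,,x]\circ f^{-m}$ on $B^u(f^mHx,\delta)$. Therefore, for $x,x'\in D$,
$$d^u(f^mHx,f^mHx')\le\delta\quad\Longrightarrow\quad d^u(f^mx,f^mx')\le1.$$
A cover of $f^mY_z$ by balls of radius $\delta/2$ thus yields a cover of $f^m(D\cap A)$ by as many discs. By (F1), $N_m(A)\le C\cov(f^mY_z)$ with $C$ depending only on $f$.

Finally, let $Z\subset X$ be a maximal set of points at mutual $d^u$-distance greater than $2R+2$. By (F1), $\cov(X)\le C'\,\#Z$ with $C'$ depending only on $R$. The set $Y=\bigcup_{z\in Z}Y_z$ satisfies (a). Points of distinct sets $Y_z$ are more than $2$ apart, and so are their images under $f^m$. Hence
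\[\cov(f^mY)=\sum_{z\in Z}\cov(f^mY_z)\ge\frac{\cov(X)\,N_m(A)}{CC'}.\qedhere\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm-count}(1)]
Take a disc $D=B^u(p,1)$ with $\cov(f^nD)=N_n$, and apply Lemma~\ref{lem-glue} with $\rho=1$, $X=f^nD$ and $A=M$. Since $f^{-n}Y\subset B^u(p,R+1)$, inequality \eqref{eq-sub} gives
$$b\,N_nN_m\le\cov(f^mY)\le\cov\bigl(B^u(p,R+1)\bigr)\,N_{n+m}.$$
So $N_nN_m\le C_1N_{n+m}$ for some constant $C_1\ge1$. It follows that $(N_n/C_1)^q\le N_{qn}$ for all $q\ge1$. It remains to check that $\limsup_n\frac1n\log N_n\le h$.

Let $\eps=1/(2\max\|Df|E^u\|)$. Suppose that $x,x'$ lie in one disc and that $d(f^kx,f^kx')\le\eps$ for $0\le k<n$. For such $k$, if $d^u(f^kx,f^kx')\le2$, then this distance is at most $2\eps$, and so $d^u(f^{k+1}x,f^{k+1}x')\le1$. By induction, $d^u(f^nx,f^nx')\le1$. Thus, for any disc $D$, the discs centered at the $f^n$-images of a maximal $(n,\eps)$-separated subset of $D$ cover $f^nD$. The cardinality of $(n,\eps)$-separated sets grows at exponential rate at most $h$, as required.
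\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm-count}(2)]
Fix $n\ge1$. We prove that
\begin{equation}\label{eq-bowen}
e^{n\,h(f,\nu)}\le2\sqrt{N_n(A)\,N_n}.
\end{equation}
Since $h(f,\nu)=h$, this and part (1) give the result.

Choose a compact set $K\subset A$ with $\nu(K)>1/2$, and let $\eta>0$. By Birkhoff's theorem for $f^n$, the frequency of visits to $K$ under $f^n$ has mean $\nu(K)$, so it exceeds $1/2$ on a set of positive measure. Since also $\lambda^c(\nu)\le0$, there are a set $G$ with $\nu(G)>0$ and constants $L,q_0$ such that every $x\in G$ satisfies:
\begin{itemize}
\item $S_k\psi(x)\le L+\eta k$ for all $k\ge0$;
\item for $q\ge q_0$, at least half of the points $f^{jn}x$, $0\le j<q$, lie in $K$.
\end{itemize}
Let $\eps>0$ be so small that $A$ contains all points within distance $\eps$ of $K$. We estimate $r_{qn}(G,2\eps)$ for large $q$.

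Put $\rho=e^{-3\eta qn}$, and choose a $\rho/C_0$-dense set $P\subset M$ with $\#P\le C\rho^{-\dim M}$. By \eqref{eq-product}, every $x\in G$ has a $\rho$-neighbor $x'$ in some disc $B^u(p,1)$ with $p\in P$. For large $q$, Lemma~\ref{lem-shadow} applies and gives
$$d(f^kx,f^kx')\le e^{L-\eta qn}+\rho\le\eps\qquad(0\le k\le qn).$$
Consequently $x'$ belongs to one of the sets
$$X_{p,E}=\{y\in B^u(p,1): f^{jn}y\in A\text{ for all }j\in E\},$$
where $p\in P$, $E\subset\{0,\dots,q-1\}$ and $\#E\ge q/2$. Applying \eqref{eq-sub} $q$ times, and using $N_n(A)\le N_n$, we get
$$\cov(f^{qn}X_{p,E})\le N_n(A)^{\#E}N_n^{\,q-\#E}\le\bigl(N_n(A)N_n\bigr)^{q/2}.$$
By (F1), each disc is covered by $C_\eps$ unstable balls of radius $\eps$. The preimage of such a ball under $f^{qn}$ lies in a $(qn,\eps)$-Bowen ball. Therefore
$$r_{qn}(G,2\eps)\le C\,C_\eps\,e^{3\eta qn\dim M}\,2^q\bigl(N_n(A)N_n\bigr)^{q/2}.$$
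Theorem~\ref{thm-katok} now gives $n\,h(f,\nu)\le3\eta n\dim M+\log\bigl(2\sqrt{N_n(A)N_n}\bigr)$. Letting $\eta\to0$ proves \eqref{eq-bowen}.
\end{proof}

\section{The dichotomy in the flow-type class}\label{s-dichotomy}

\subsection{Switching from one MME to another}

\begin{proof}[Proof of Proposition~\ref{prop-unique}]
Suppose that $\mu\ne\nu$. Choose a smooth function $\theta$ with $\int\theta\,d\mu=0$ and $\int\theta\,d\nu=1$.

\medbreak\noindent\textbf{Step 1:} \emph{Constants.}
Let $\eta=-\lambda^c(\mu)/3>0$. By Birkhoff's theorem there is $L>0$ such that
$$\mu\{x: S_k\psi(x)<L-2\eta k\text{ for all }k\ge0\}>1/2.$$
Put $\rho=r(\eta)e^{-L}$, and let $R$ and $b$ be given by Lemma~\ref{lem-glue}. There is a constant $V$ such that, for every $k$, we have $|S_k\theta(x)-S_k\theta(x')|\le V$ in both of the following situations:
\begin{enumerate}[(i)]
\item $x'\in\Fu(x)$ and $d^u(f^kx,f^kx')\le R$;
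\item $x'$ is a $\rho$-neighbor of $x$, and $S_j\psi(x)<L-2\eta j$ for $0\le j\le k$.
\end{enumerate}
Indeed, $\theta$ is Lipschitz, and $d(f^jx,f^jx')$ is at most $R\kappa^{k-j}$ in case (i) and at most $e^{-\eta j}+\kappa^j$ in case (ii), by Lemma~\ref{lem-shadow}. Put $a=1/(4C_1)$.

\medbreak\noindent\textbf{Step 2:} \emph{Typical points.}
Now let $J\ge1$ be any integer. For an integer $m>10V$, put $n=Jm$ and consider the open sets
\begin{align*}
A_\nu&=\{x: |S_k\theta(x)-k|<m/10\text{ for }0\le k\le n\},\\
A_\mu&=\{x: |S_k\theta(x)|<m/10\text{ and }S_k\psi(x)<L-2\eta k\text{ for }0\le k\le n\}.
\end{align*}
By Birkhoff's theorem we can take $m$ so large that $\nu(A_\nu)>1/2$ and $\mu(A_\mu)>1/2$. Theorem~\ref{thm-count}(2) gives a disc $D=B^u(p,1)$ with $\cov(f^n(D\cap A_\nu))\ge ae^{nh}$. For $0\le k<n$, let $X_k=f^k(D\cap A_\nu)$. By \eqref{eq-sub} and both parts of Theorem~\ref{thm-count},
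$$\cov(X_k)\ge\frac{ae^{nh}}{N_{n-k}}\ge\frac a{C_1}e^{kh}\qquad\text{and}\qquad N_{n-k}(A_\mu)\ge ae^{(n-k)h}.$$

\medbreak\noindent\textbf{Step 3:} \emph{Switching at time $k$.}
Apply Lemma~\ref{lem-glue} to $X_k$ and $A_\mu$, with $n-k$ iterates. Call the resulting set $Y_k$, and let $W_k=f^{-k}Y_k$. Then
\begin{equation}\label{eq-share}
W_k\subset D':=B^u(p,R+1)\qquad\text{and}\qquad\cov(f^nW_k)\ge\frac{a^2b}{C_1}e^{nh}.
\end{equation}
Let $w\in W_k$. The point $f^kw$ is within $d^u$-distance $R$ of $X_k$, so (i) gives $|S_k\theta(w)-k|<m/10+V$. It is also a $\rho$-neighbor of a point of $A_\mu$, so (ii) gives $|S_{n-k}\theta(f^kw)|<m/10+V$. Hence
\begin{equation}\label{eq-sum}
|S_n\theta(w)-k|<2m/5\qquad(w\in W_k).
\end{equation}

\medbreak\noindent\textbf{Step 4:} \emph{Too many discs.}
Let $k\ne k'$ be two of the $J$ times $0,m,\dots,(J-1)m$. If $w\in W_k$ and $w'\in W_{k'}$, then \eqref{eq-sum} gives $|S_n\theta(w)-S_n\theta(w')|>m/5>V$. By (i), $d^u(f^nw,f^nw')>R\ge2$. So the covering numbers of the $J$ sets $f^nW_k$ add up. Using \eqref{eq-share}, \eqref{eq-sub} and Theorem~\ref{thm-count}(1), we obtain
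$$J\,\frac{a^2b}{C_1}\,e^{nh}\le\cov(f^nD')\le\cov(D')\,C_1e^{nh}.$$
By (F1), $\cov(D')$ is bounded in terms of $R$. The constants $a,b,C_1,R$ were fixed before $J$, so this is impossible for large $J$.
\end{proof}

\subsection{Twin measures}

\begin{proof}[Proof of Proposition~\ref{prop-twin}]
Call a center arc $I$ \emph{contracted} if $|f^nI|\to0$ as $n\to+\infty$. By Lemma~\ref{lem-shadow} and Birkhoff's theorem, for any ergodic measure with negative center exponent, almost every point is interior to a contracted arc. Define
$$\ell(x)=\sup\{s\ge0:\Phi^{[0,s]}(x)\text{ is contracted}\},\qquad\beta(x)=\Phi^{\ell(x)}(x).$$
By Lemma~\ref{lem-center}, $\ell\le\tau$. The function $\ell$ is Borel, since the supremum can be taken over rational $s$, and it is positive $\mu$-almost everywhere. As $f$ preserves the orientation, and $f(I)$ is contracted exactly when $I$ is, we have $\beta\circ f=f\circ\beta$. Thus $\nu=\beta_*\mu$ is invariant and ergodic.

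If $\lambda^c(\nu)$ were negative, $\beta(x)$ would be interior to a contracted arc for $\mu$-almost every $x$. This contradicts the maximality of $\ell(x)$. So $\lambda^c(\nu)\ge0$.

To see that $\beta$ is an isomorphism, disintegrate $\mu=\int\mu_z\,d\nu(z)$ over $\beta$. The measure $\hat\mu=\int\mu_z\times\mu_z\,d\nu(z)$ is invariant under $f\times f$. For $\hat\mu$-almost every $(x,y)$ we have $\beta(x)=\beta(y)$ and, say, $\ell(x)\ge\ell(y)>0$. Then $y=\Phi^s(x)$ with $0\le s=\ell(x)-\ell(y)<\ell(x)$, so $d(f^nx,f^ny)\to0$. By invariance and dominated convergence,
$$\int d(x,y)\,d\hat\mu=\lim_{n\to\infty}\int d(f^nx,f^ny)\,d\hat\mu=0.$$
Hence almost every $\mu_z$ is a Dirac mass, and $\beta$ is invertible modulo null sets.
\end{proof}

\subsection{Hyperbolic MMEs}

\begin{proof}[Proof of Theorem~\ref{thm-dichotomy}]
Almost every ergodic component of a measure of maximal entropy is an MME. So if the first alternative fails, there is a hyperbolic MME. Replacing $f$ by $f^{-1}$ if necessary, we have an MME $\mu^-$ with $\lambda^c(\mu^-)<0$.

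By Proposition~\ref{prop-unique}, it is the only MME with $\lambda^c\le0$. Proposition~\ref{prop-twin} gives an MME $\mu^+$ with $\lambda^c(\mu^+)\ge0$. It differs from $\mu^-$, so $\lambda^c(\mu^+)>0$. By Proposition~\ref{prop-unique} for $f^{-1}$, it is the only MME with $\lambda^c\ge0$. Thus there are exactly two MMEs.

Suppose that $f$ is $C^{1+\alpha}$. By Theorem~\ref{thm-bernoulli}, $\mu^-$ is the product of a Bernoulli shift and a cyclic permutation of $p$ points. Its $p$ ergodic components for $f^p$ are MMEs of $f^p$ with center exponent $p\lambda^c(\mu^-)<0$. But $f^p$ is flow-type with the same strong foliations, so Proposition~\ref{prop-unique} forces $p=1$. Hence $\mu^-$ is Bernoulli, and so is the isomorphic measure $\mu^+$.
\end{proof}

\section{Perturbing time-one maps to make both strong foliations minimal}\label{s-perturb}

Let $T$ be the time-one map of an Anosov flow with generator $X$ and with minimal strong foliations. We use a continuous Riemannian metric for which $\|X\|=1$, and for which $T$ contracts $E^s$ and $T^{-1}$ contracts $E^u$. Then $\psi_T=0$.

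By Theorem~\ref{thm-hps}, every $f$ close to $T$ is flow-type. The invariant bundles of $f$, and the compact pieces of its strong leaves, depend continuously on $f$ in the $C^1$ topology. Hence $\psi_f$ depends continuously on $f$. Moreover $\kappa$, the constant $C_0$, and the scale below which \eqref{eq-product} holds can be chosen uniformly for all $f$ near $T$ and for their inverses.

The next lemma says that a little center expansion near one periodic orbit is enough to keep the stable foliation minimal.

\begin{lemma}\label{lem-minimal}
Let $\omega:M\to\RR$ be continuous and equal to $1$ on a periodic orbit $O$ of $T$. There is a $C^1$ neighborhood $\mathcal V$ of $T$ such that $\Fs$ is minimal for every $f\in\mathcal V$ satisfying $\|\psi_f-\eps\omega\|_\infty<\eps/8$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$, below the scale of \eqref{eq-product}, such that $\omega\ge1/2$ within distance $4\delta$ of $O$.

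\medbreak\noindent\textbf{Step 1:} \emph{Choice of $\mathcal V$.}
We first consider $T$. By (F2) and \eqref{eq-product}, there is $n_0$ such that, for every $p$, the set $T^{n_0}B^u(p,\delta/4)$ contains a $\delta/2$-neighbor of a point of $O$. Since $T$ preserves center lengths and contracts stable ones, the forward orbit of this neighbor stays within $\delta$ of $O$. Fix $n>n_0$ so large that $\kappa^n\le1/2$ and
\begin{equation}\label{eq-gain}
\frac{n-n_0}2-n_0\|\omega\|_\infty-\frac n8\ge1.
\end{equation}
By continuity, we can take $\mathcal V$ so small that every $f\in\mathcal V$ has the following properties, with respect to its own foliations:
\begin{enumerate}[(a)]
\item each ball $B^u(p,\delta/2)$ contains a point $x$ with $d(f^kx,O)\le2\delta$ for $n_0\le k\le n$;
\item for $0\le k\le n$, the map $f^k$ multiplies center lengths by at most $2$;
\item every stable leaf is $\delta/(2C_0)$-dense.
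\end{enumerate}
Now let $f$ and $\eps$ be as in the statement.

\medbreak\noindent\textbf{Step 2:} \emph{Orbits that spend most of their time near $O$.}
Let $B_0=B^u(p,\delta)$ be any unstable ball of radius $\delta$. Take $x_0\in B^u(p,\delta/2)$ as in (a), and put $B_1=B^u(f^nx_0,\delta)$. Then $f^{-n}B_1\subset B_0$, and the points of $f^{-n}B_1$ are within $3\delta$ of $O$ at times $n_0,\dots,n$. Repeat the construction with $B_1$, and so on. The nested compact sets $f^{-jn}B_j$ have a common point $x\in B_0$, and
$$d(f^{jn+k}x,O)\le3\delta\qquad(j\ge0,\ n_0\le k\le n).$$

\medbreak\noindent\textbf{Step 3:} \emph{Every stable leaf accumulates on $x$.}
Let $I_j$ be the center arc of length $\delta$ with midpoint $f^{jn}x$. By (b), the points $y\in I_j$ are within $4\delta$ of $O$ at times $n_0,\dots,n$. By \eqref{eq-gain} and the hypothesis on $\psi_f$, they satisfy $S_n\psi_f(y)\ge\eps$. So $f^nI_j\supset I_{j+1}$ and $|f^{-jn}I_j|\le\delta e^{-j\eps}$. Put
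$$D_j=\bigcup_{y\in I_j}B^u(y,\delta).$$
The sets $f^{-jn}D_j$ shrink to $x$ as $j\to\infty$. By (c) and \eqref{eq-product} for $f^{-1}$, every stable leaf meets $D_j$. Since $f$ permutes the stable leaves, every stable leaf meets $f^{-jn}D_j$. Thus $x$ belongs to the closure of every stable leaf.

\medbreak
The intersection of the closures of all stable leaves is closed and invariant, and we have shown that it meets every unstable ball of radius $\delta$. By invariance it meets every unstable ball of positive radius. So it equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
Start with a transitive Anosov flow and two of its closed orbits. Multiply the generator by a function that is $C^1$-close to $1$ and constant on each of the two orbits, so that the period of one of them, $\gamma$, becomes rational and the period of the other becomes irrational. The new flow $\varphi^t$ is Anosov and transitive, and its time-one map $T$ is as close as we wish to the original one. It has two incommensurable periods, so it is not a suspension with constant return time. By Theorem~\ref{thm-plante}, its strong foliations are minimal. It suffices to prove that $T\in\overline{\mathcal U}$.

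All points of $\gamma$ are periodic for $T$. Pick two distinct periodic orbits $O_+,O_-\subset\gamma$ of $T$, and a smooth function $g$ whose derivative $Xg$ along the flow equals $\pm1$ on $O_\pm$. Define
$$f_\eps(x)=\varphi^{1+\eps g(x)}(x).$$
As $\eps\to0$, these maps converge to $T$ in the $C^1$ topology. They satisfy $Df_\eps X=(1+\eps\,Xg)\,X\circ f_\eps$. So for small $\eps$, the map $f_\eps$ is a flow-type diffeomorphism with center bundle $\RR X$, and $\psi_{f_\eps}=\log(1+\eps\,Xg)$. Hence, uniformly on $M$,
$$\psi_{f_\eps}=\eps\,\omega_++o(\eps)\qquad\text{and}\qquad\psi_{f_\eps^{-1}}=\eps\,\omega_-+o(\eps),$$
where $\omega_+=Xg$ equals $1$ on $O_+$, and $\omega_-=-(Xg)\circ T^{-1}$ equals $1$ on $O_-$.

Apply Lemma~\ref{lem-minimal} to $(T,\omega_+)$ and to $(T^{-1},\omega_-)$. For each small $\eps>0$, its hypotheses hold for $f_\eps$ and $f_\eps^{-1}$ respectively, and they are $C^1$-open. Every diffeomorphism close enough to $f_\eps$ is therefore flow-type with $\Fs$ and $\Fu$ minimal. Thus $f_\eps\in\mathcal U$ and $T\in\overline{\mathcal U}$.
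\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\end{document}
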